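\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Query-Optimal, Grid-Independent Quantum Solver for Ballistic Transport in Nanoscale Semiconductor Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives a quantum algorithm, with a proven end-to-end cost, that computes the ballistic current of a nanoscale device from the non-equilibrium Green's function equations. Earlier quantum solvers for these equations store the space-energy grid in logarithmically many qubits. Their running time, however, is either unproven or governed by a condition number that diverges as the grid is refined. We rewrite the effective-mass transport problem, with exact contact self-energies, as a fixed point of one unitary circuit. For any potential bounded by $\eta$, in up to three dimensions, the energy-averaged transmission per mode is then estimated to error $\epsilon$ with $O((1+\eta\tau/\hbar)/\epsilon)$ evaluations of the potential, where $\tau$ is the mean dwell time. This number is bounded independently of the grids, the cross section, the condition number and the smoothness of the potential. The number of other gates is larger by only a polylogarithmic factor. We prove a matching quantum lower bound and a quadratically larger classical lower bound. The same unitary also yields a variational cost function that is measured with a single circuit and whose value certifies the current.
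\end{abstract}

\section{Introduction}
Tunneling, confinement and interference determine the current of a transistor whose channel is a few nanometers long. The Non-Equilibrium Green's Function (NEGF) method captures these effects, at the price of a large, complex, non-Hermitian linear system at every energy \cite{datta}. The classical effort of solving these systems grows at least linearly with the number $N_r$ of spatial grid points and the number $N_E$ of energies.

Yang and Guo \cite{yangguo} showed how the Variational Quantum Linear Solver (VQLS) can hold all of these systems in $O(\log(N_rN_E))$ qubits, and demonstrated the method numerically on a one-dimensional transistor model. A small register does not by itself give a short computation, and four obstacles remain. The kinetic energy on a grid of spacing $a$ has norm proportional to $a^{-2}$, which enters both the measurement cost and the condition number. Narrow resonances make the system nearly singular even on a fixed grid. The existing decomposition of the cost function requires a smooth potential. Finally, variational training has no convergence guarantee.

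This work removes these obstacles for the ballistic current, through three contributions. First, we construct a unitary circuit of polylogarithmic size whose fixed point encodes the contact columns of the Green's function. It evaluates the potential twice and does not require it to be smooth. Its residual is a cost function that bounds the error of the current without a condition number (Theorem~\ref{thm:cert}). Second, as our main result, we eliminate the training. The normalized current is obtained to error $\epsilon$ with $O((1+\eta\tau)/\epsilon)$ uses of the circuit (Theorem~\ref{thm:main}). Here $\hbar=1$, $\eta$ bounds the potential, and $\tau$ is the mean dwell time, for which we prove an explicit grid-independent bound. Third, we show that $\Omega(\eta\tau/\epsilon)$ evaluations of the potential are necessary on a quantum computer, and $\Omega((\eta\tau/\epsilon)^2)$ on a classical one (Theorem~\ref{thm:lower}). All results are analytical.

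Section~\ref{sec:related} discusses earlier work. Section~\ref{sec:approach} develops the reformulation, the cost function and the circuit. Section~\ref{sec:results} proves the three theorems and discusses their scope, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:related}
Quantum solvers for $Ax=b$ began with the Harrow-Hassidim-Lloyd (HHL) algorithm \cite{hhl}, and now reach $O(\kappa\log(1/\epsilon))$ queries for condition number $\kappa$ \cite{costa}. Dalzell, Li and Su \cite{dls} recently gave solvers that avoid $\kappa$. One of them prepares the solution state with
\begin{equation}
O\!\left(\frac{\|A\|\,\|(A^\dagger)^{-1}x\|}{\|x\|\,\epsilon}\right) \label{eq:dls}
\end{equation}
queries when $\|x\|$ is known. This still contains $\|A\|\propto a^{-2}$. The fast-inversion preconditioner of Tong et al.\ \cite{tong} removes the norm of a large, easily diagonalized term, but its cost depends on the smallest singular value of the preconditioned matrix. The interaction picture plays a similar role for time evolution \cite{lowwiebe}.

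Bravo-Prieto et al.\ introduced VQLS, together with error certificates that depend on $\kappa$ \cite{vqls}. The work closest to ours is that of Yang and Guo \cite{yangguo}. For the NEGF matrix they combined the local VQLS cost with the normalized residual
\begin{equation}
C_{NR}=-\frac{(\mathrm{Re}\,\bra{b}A\ket{\psi})^2}{\bra{\psi}A^\dagger A\ket{\psi}}.
\end{equation}
They decomposed $A^\dagger A$ under the assumption that the potential is close to a short sum of $I/Z$ Pauli strings. The coefficients in this decomposition grow as $a^{-4}$. Yusf et al.\ \cite{dragons} later applied HHL and VQLS to the transmission of two- and six-site devices, including runs on hardware. Chen and Chan \cite{chenchan} gave fault-tolerant algorithms for broadened Green's functions and bulk observables of disordered electrons. We know of no earlier bound on the cost of the current through an open device that is free of both the grid spacing and the conditioning.

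Our main tool is the \emph{transducer} of Belovs, Jeffery and Yolcu \cite{bjy}. This is a unitary $U$ with $U(\xi\oplus v)=S\xi\oplus v$. The vector $v$, called the catalyst, never has to be prepared, and $\|v\|^2$ sets the cost of applying $S$. Transducers built from Cayley transforms have given optimal algorithms for time-dependent and dissipative evolution \cite{cgwz,chin}. Jeffery, Osborne and Pass \cite{jop} composed transducers with amplitude estimation, as we do below.

We also borrow from classical wave physics. Fictitious probes are due to B\"uttiker \cite{buttiker}. Adding a uniform imaginary shift to the free operator and compensating for it in the potential is the idea of the convergent Born series \cite{cbs}, which Jakobsen analyzed through Cayley transforms \cite{jakobsen}. The relation between dwell time and density of states is also known \cite{iannaccone}. The new elements here are the exact transducer for a device with semi-infinite contacts, its polylogarithmic circuit, the certificate, and the matching complexity bounds.

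\section{Approach}\label{sec:approach}

\subsection{Transport Model and Target Quantity}
The device is a grid of $N_r=n_1\cdots n_d$ points, where $d\le3$ and each $n_i\ge2$ is a power of two. Its side lengths are $L_i=(n_i+1)a$. Transport is along the first axis, and we write $n=n_1$ and $L=L_1$. Let $t_0=1/(2m^*a^2)$, and let $h_n$ be the $n\times n$ tridiagonal matrix with diagonal $2t_0$ and off-diagonal $-t_0$. The kinetic operator $H_0$ is the sum of $h_{n_i}$ over the axes. Its transverse eigenvectors are sine modes $\ket{m}$ with energies $E^\perp_m$.

The potential $V$ is an arbitrary real diagonal matrix, so it may couple the modes. The contacts $c=1,2$ continue the grid to infinity from the planes $x_1=1$ and $x_2=n$, with constant potentials $V^{(c)}$. All potentials lie in $[-\eta,\eta]$, with $\eta>0$. The contact self-energy is \cite{datta}
\begin{equation}
\Sigma=\sum_{c,m}\sigma_{cm}\ket{x_c,m}\bra{x_c,m},\qquad \sigma_{cm}=-t_0e^{i\phi},
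\end{equation}
where $E-V^{(c)}-E_m^\perp=2t_0(1-\cos\phi)$. For a propagating mode, $0<\phi<\pi$. Otherwise $e^{i\phi}$ is real and has modulus at most one. The retarded Green's function is
\begin{equation}
G(E)=A(E)^{-1},\qquad A(E)=E-H_0-V-\Sigma .
\end{equation}
For $d=1$ this is the ballistic model of \cite{yangguo}. Between band edges, $\det A$ is analytic and continues to the upper half plane, where it does not vanish. Hence $G(E)$ exists for all but countably many real $E$.

Let $\mathcal D=\mathbb C^{N_r}$ be the device space, and let $\mathcal P$ be the \emph{port space} with basis $\ket{c,m}$. Define $W:\mathcal P\to\mathcal D$ by $W\ket{c,m}=\sqrt{\gamma_{cm}}\ket{x_c,m}$, where $\gamma_{cm}=-2\,\mathrm{Im}\,\sigma_{cm}$. Then $A-A^\dagger=iWW^\dagger$, and therefore
\begin{equation}
G^\dagger WW^\dagger G=GWW^\dagger G^\dagger=i(G-G^\dagger). \label{eq:optical}
\end{equation}
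Expanding $S^\dagger S$ with \eqref{eq:optical} shows that the scattering matrix
\begin{equation}
S=I-iW^\dagger GW \label{eq:S}
\end{equation}
is unitary. The transmission is $T(E)=\|\Pi_2S\Pi_1\|_F^2$, where $\Pi_c$ projects onto the ports of contact $c$ and $\|\cdot\|_F$ is the Frobenius norm \cite{fisherlee}.

Fix an energy window $[E_-,E_+]$ of width $\Delta$, and let $E_K=E_++\eta>0$. The inequality $\sin y\ge2y/\pi$ on $[0,\pi/2]$ gives $E_m^\perp\ge\sum_{i\ge2}2m_i^2/(m^*L_i^2)$. Every mode that propagates in the window has $E_m^\perp\le E_K$, so it lies in the box $\mathcal M$ defined by
\begin{equation}
1\le m_i\le M_i=\min\bigl\{n_i,\bigl\lceil L_i\sqrt{m^*E_K/2}\,\bigr\rceil\bigr\}.
\end{equation}
Let $M=|\mathcal M|$, with $M=1$ for $d=1$. Then $0\le T(E)\le M$. The box only labels the injected waves, and no mode is discarded from $A$. For a weight $0\le w(E)\le1$, our target is
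\begin{equation}
\bar T=\frac1{M\Delta}\int_{E_-}^{E_+}w(E)\,T(E)\,dE\in[0,1].
\end{equation}
If $w=f_1-f_2$ is the difference of the contact Fermi functions, the current carried by the window is $(2q/h)M\Delta\bar T$. If $w=1$, then $\bar T$ is one bin of the transmission spectrum.

We assume that $w$ can be computed to error $\delta$ from $O(\log(1/\delta))$ bits of $E$ with $\polylog(1/\delta)$ gates, as holds for Fermi functions at fixed temperature. A \emph{query} is one use of a reversible circuit, or its inverse, that writes $V(\mathbf r)$ into a register given the grid point $\mathbf r$.

\subsection{Overview of the Solver}
The solver applies $S$ at all energies in superposition and estimates the weighted probability of leaving through the drain. It never prepares the normalized solution of a linear system. Algorithm~\ref{alg:main} lists the steps, which are developed below.

\begin{algorithm}
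\small
\caption{Training-Free Solver for Ballistic NEGF}\label{alg:main}
\begin{algorithmic}[1]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}
\REQUIRE Potential $V$, bound $\eta$, weight $w$, error $\epsilon$, and a dwell-time bound $\tau_{\max}$, for example \eqref{eq:weyl}
\ENSURE Estimate of $\bar T$
\STATE Let $N_E$, $Q$ and $J$ be the least powers of two with $N_E\ge32/\epsilon^2$, $Q\ge16/\epsilon$ and $J\ge2^{13}Q(1+608\,\eta\tau_{\max})$
\STATE Draw the two random numbers that define the grid \eqref{eq:grid}
\STATE Prepare the injection state \eqref{eq:xi}, and uniform superpositions on a phase register of size $Q$ and a counter of size $J$
\FOR{$J$ rounds}
\STATE Controlled on counter value $0$, apply the clocked version $\mathcal U$ of the unitary \eqref{eq:U} (Section~\ref{sec:main})
\STATE Increment the counter on the public space of $\mathcal U$
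\ENDFOR
\STATE Apply the inverse Fourier transform to the phase register and measure it, obtaining $y$
\RETURN $2\sin^2(\pi y/Q)-1/2$
\end{algorithmic}
\end{algorithm}

\subsection{Unitary Reformulation}
We separate the potential from the rest of the device. Remove $V$, and attach a probe of coupling strength $2\eta$ to every grid point. The resulting \emph{reference device} is described by
\begin{equation}
A_0=E+i\eta-H_0-\Sigma,\qquad B=\bigl[\,W\ \ \sqrt{2\eta}\,I\,\bigr].
\end{equation}
Since $A_0-A_0^\dagger=iBB^\dagger$ and $BB^\dagger\ge2\eta$, we have $\|A_0^{-1}\|\le1/\eta$. As in \eqref{eq:S}, the matrix $S_0=I-iB^\dagger A_0^{-1}B$ is unitary on $\mathcal P\oplus\mathcal D$. Explicitly,
\begin{align}
S_0(\xi\oplus v)&=(\xi-iW^\dagger\psi)\oplus(v-i\sqrt{2\eta}\,\psi),\nonumber\\
\psi&=A_0^{-1}(W\xi+\sqrt{2\eta}\,v). \label{eq:S0}
\end{align}

We restore the potential by closing each probe with a mirror whose phase depends on $V(\mathbf r)$:
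\begin{equation}
U=(I\oplus\Phi)\,S_0,\qquad \Phi=\frac{V+i\eta}{V-i\eta}. \label{eq:U}
\end{equation}
To see that this is exact, define
\begin{equation}
K=\frac{V+i\eta}{\sqrt{2\eta}}\,GW. \label{eq:K}
\end{equation}
Because $A_0=A+V+i\eta$, we have $A_0GW\xi=W\xi+\sqrt{2\eta}K\xi$. For the input $\xi\oplus K\xi$, the wave in \eqref{eq:S0} is therefore $\psi=GW\xi$. The port output is $S\xi$. The probe output is $(V-i\eta)\psi/\sqrt{2\eta}$, which $\Phi$ maps back to $K\xi$. Thus, for every $\xi\in\mathcal P$,
\begin{equation}
U(\xi\oplus K\xi)=S\xi\oplus K\xi,\qquad \|K\xi\|^2\le\eta\|GW\xi\|^2, \label{eq:trans}
\end{equation}
where the inequality uses $|V+i\eta|^2\le2\eta^2$. The shift $i\eta$ introduces no broadening, and $\|H_0\|$ does not appear in the bound.

\subsection{Quantum Parallelism over Energies and Modes}
The quantity $\|GW\ket{c,m}\|^2$ is the dwell time of an electron injected in port $(c,m)$ \cite{iannaccone}. It can be arbitrarily large at a resonance. Treating the energies in superposition lets us pay only for its mean.

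\subsubsection{Mean Dwell Time}
Define
\begin{equation}
\tau=\frac1{M\Delta}\int_{E_-}^{E_+}\|GW\|_F^2\,dE .
\end{equation}
Let $H_\infty$ be the Hamiltonian of the device together with its contacts, $H_{0,\infty}$ its kinetic part, and $P_{\mathcal D}$ the projector onto the device. The matrix $G$ is the boundary value of the resolvent of $H_\infty$ compressed to $\mathcal D$. By \eqref{eq:optical}, $\|GW\|_F^2/2\pi=-\mathrm{Im}\Tr G/\pi$ is then the density of the absolutely continuous part of the spectral measure of $H_\infty$, traced over $\mathcal D$. For $E\le E_+$ we have $1\le e\cdot e^{-(E+\eta)/E_K}$. Hence
\begin{align}
\frac{M\Delta\tau}{2\pi}&\le e\Tr\bigl[P_{\mathcal D}\,e^{-(H_\infty+\eta)/E_K}\bigr]\nonumber\\
&\le e\Tr\bigl[P_{\mathcal D}\,e^{-H_{0,\infty}/E_K}\bigr].
\end{align}
The second step follows from the Trotter formula, since $e^{-sH_{0,\infty}}$ has nonnegative entries for $s\ge0$ and the potential plus $\eta$ is nonnegative.

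The last trace factorizes over the axes. Using $\sin y\ge2y/\pi$ again, the longitudinal factor is
\begin{equation}
n\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,e^{-4t_0\sin^2(\phi/2)/E_K}\le L\sqrt{\pi m^*E_K/8}.
\end{equation}
Each transverse factor is at most $n_i$, and also at most
\begin{equation}
\sum_{l\ge1}e^{-2l^2/(m^*L_i^2E_K)}\le L_i\sqrt{\pi m^*E_K/8}.
\end{equation}
It is therefore at most $M_i$. Since $2\pi e\sqrt{\pi/8}<11$, we obtain
\begin{equation}
\tau\le 11\,L\sqrt{m^*E_K}/\Delta \label{eq:weyl}
\end{equation}
for every grid, every cross section and every admissible potential.

\subsubsection{Energy Grid}
A fixed grid may land on a narrow resonance. We avoid this with two-point sampling \cite{chor}. Draw $u,u'$ independently and uniformly from $[0,1)$, and set
\begin{equation}
E_j=E_-+\Delta\cdot\bigl((u+ju')\bmod1\bigr),\quad 0\le j<N_E. \label{eq:grid}
\end{equation}
For $j\ne l$, the map $(u,u')\mapsto(u+ju',u+lu')$ has integer entries and nonzero determinant, so it preserves the uniform measure on the torus. The $E_j$ are thus uniform and pairwise independent, and all $G(E_j)$ exist almost surely. The grid averages
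\begin{equation}
\hat T=\frac{\sum_jw(E_j)T(E_j)}{N_EM},\qquad
\hat\tau=\frac{\sum_j\|(GW)(E_j)\|_F^2}{N_EM}
\end{equation}
have means $\bar T$ and $\tau$, and $\hat T$ has variance at most $1/(4N_E)$. For $N_E\ge32/\epsilon^2$, the Chebyshev and Markov inequalities give
\begin{equation}
\Pr\bigl[|\hat T-\bar T|>\tfrac\epsilon2\bigr]\le\tfrac1{32},\qquad
\Pr[\hat\tau>32\tau]\le\tfrac1{32}. \label{eq:prob}
\end{equation}

\subsubsection{Injection State}
We add a label register $\ket{j,m}$. From now on, $U$, $S$ and $K$ are block diagonal in this register and act at energy $E_j$ on block $(j,m)$. The injection state and the detector are
\begin{align}
\xi_0&=\frac1{\sqrt{N_EM}}\sum_{j}\sum_{m\in\mathcal M}\ket{j,m}\otimes\ket{1,m}, \label{eq:xi}\\
D&=\sum_{j,m}w(E_j)\ket{j,m}\bra{j,m}\otimes\Pi_2 .
\end{align}
Then $0\le D\le I$ and $\hat T=\langle S\xi_0,DS\xi_0\rangle$. Let $Z$ be any operator that acts on the ports by a matrix $Z_j$ depending only on $j$. By \eqref{eq:trans},
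\begin{equation}
\|KZ\xi_0\|^2\le\frac{\eta\sum_j\|(GW)(E_j)Z_j\|_F^2}{N_EM}\le\|Z\|^2\eta\hat\tau. \label{eq:key}
\end{equation}
This inequality takes the place of the condition number in all that follows.

\subsection{Cost Function Design}
Equation \eqref{eq:trans} suggests a variational method in which the ansatz represents the catalyst. For a normalized trial state $\psi(\theta)$ on the label and device registers, and a scale $k\ge0$, write
\begin{equation}
U\bigl(\xi_0\oplus k\psi(\theta)\bigr)=\zeta\oplus\bigl(k\psi(\theta)+r\bigr). \label{eq:res}
\end{equation}
We define the cost function and the predicted transmission as
\begin{equation}
C(k,\theta)=\|r\|^2,\qquad \tilde T(k,\theta)=\langle\zeta,D\zeta\rangle .
\end{equation}
Each is measured with one circuit acting on $(\xi_0\oplus k\psi(\theta))/\sqrt{1+k^2}$. In a Hadamard test of $U$, the ancilla reads $1$ and the system is found in $\mathcal D$ with probability $C/(4(1+k^2))$. Applying $U$ and measuring the diagonal observable $D\oplus0$ gives the mean $\tilde T/(1+k^2)$. No Pauli expansion is needed.

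\subsection{Efficient Decomposition of the Unitary}\label{sec:circuit}
We store $\mathcal P\oplus\mathcal D$ in a flag qubit, a longitudinal register and a transverse register. To state the cost at operator-norm error $\delta$, let
\begin{equation}
\varkappa=\frac{t_0+\eta+|E_-|+|E_+|}{\min(t_0,\eta)},\qquad N_*=\frac{N_rN_E\varkappa}{\delta}.
\end{equation}
For a fixed device, $\log\varkappa=O(\log N_r)$.

\subsubsection{Potential Term}
The mirror $\Phi$ is diagonal. It takes one query to compute $V(\mathbf r)$, a phase rotation, and one query to uncompute.

\subsubsection{Kinetic Term}
The sine transform of size $n_i$ is, up to a phase, the Fourier transform of order $2n_i+2$ restricted to odd vectors. It therefore costs $\polylog N_*$ gates \cite{kitaev}. After the transverse sine transforms on $\mathcal D$, the matrix $S_0$ splits into blocks on $\mathbb C^2\oplus\mathbb C^n$, one for each energy and transverse mode. All operations below are controlled on these two indices. With $\omega=E_j-E_m^\perp$, define
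\begin{equation}
R=(\omega+i\eta-h_n)^{-1},\qquad \Lambda=I-2i\eta R .
\end{equation}
The matrix $\Lambda$ is unitary and satisfies $R^\dagger\Lambda=R$. It is diagonal in the longitudinal sine basis, so it is a computed phase between two sine transforms.

\subsubsection{Contact Terms}
Let $X=[\,\ket1\ \ket n\,]$, $\sigma=\diag(\sigma_{1m},\sigma_{2m})$ and $g=\diag(\sqrt{\gamma_{1m}},\sqrt{\gamma_{2m}})$. In the block, $W=Xg$ and $A_0=R^{-1}-X\sigma X^\dagger$. Define
\begin{gather}
R_b=X^\dagger RX,\qquad \nu=(2\eta X^\dagger R^\dagger RX)^{1/2},\nonumber\\
F=\sqrt{2\eta}\,RX\nu^{-1}.
\end{gather}
Then $F:\mathbb C^2\to\mathbb C^n$ is an isometry, and $\nu^2=i(R_b-R_b^\dagger)$. In terms of its boundary values $b=X^\dagger\psi$, the wave in \eqref{eq:S0} obeys
\begin{equation}
\psi=RX(g\xi+\sigma b)+\sqrt{2\eta}\,Rv. \label{eq:psi}
\end{equation}
Put $\alpha=F^\dagger\Lambda v$, so that $\sqrt{2\eta}X^\dagger Rv=\nu\alpha$. Applying $X^\dagger$ to \eqref{eq:psi} gives
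\begin{equation}
b=(I-R_b\sigma)^{-1}(R_bg\xi+\nu\alpha).
\end{equation}
By the resolvent identity, this inverse exists and equals $I+X^\dagger A_0^{-1}X\sigma$, so its norm is at most $1+t_0/\eta$. Substituting \eqref{eq:psi} into \eqref{eq:S0} yields
\begin{equation}
S_0(\xi\oplus v)=(\xi-igb)\oplus\bigl(\Lambda v-iF\nu(g\xi+\sigma b)\bigr).
\end{equation}
Thus $S_0$ is $I\oplus\Lambda$ followed by a map that changes only four amplitudes:
\begin{equation}
Y:(\xi,\alpha)\mapsto\bigl(\xi-igb,\ \alpha-i\nu(g\xi+\sigma b)\bigr).
\end{equation}
The $4\times4$ matrix $Y$ is unitary because $S_0$ and $\Lambda$ are. To apply it, we rotate the range of $F$ onto two basis states, perform six Givens rotations and four phases computed from the entries of $Y$, and rotate back.

\subsubsection{Boundary States}
It remains to construct this rotation. By mirror symmetry, $F$ maps $(1,\pm1)/\sqrt2$ to the normalized even and odd vectors $f_\pm\propto R(\ket1\pm\ket n)$. Let $z$ be the root of $t_0(2-z-z^{-1})=\omega+i\eta$ with $|z|<1$. Direct substitution shows that
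\begin{equation}
\bra xR\ket1=\bra{n+1-x}R\ket n=-\frac{z^x-z^{2n+2-x}}{t_0(1-z^{2n+2})}.
\end{equation}
This also gives $R_b$ and $\nu$. Each $f_\pm$ is a sum of four geometric sequences. Its weight on a dyadic interval is therefore a combination of sixteen sums of the form
\begin{equation}
\sum_{x=0}^{2^l-1}z_1^xz_2^{2^l-1-x}=\prod_{s=0}^{l-1}\bigl(z_1^{2^s}+z_2^{2^s}\bigr),\quad |z_1|,|z_2|\le1,
\end{equation}
each requiring $O(\log n)$ multiplications. A state with computable interval weights and phases is prepared with one computed rotation per qubit and a final phase \cite{groverrudolph}.

With sites encoded as $x-1$, the mirror map is the bitwise NOT. Let the leading qubit hold the sign. Controlled on it, prepare the normalized left half of $f_\pm$ on the other qubits. Then apply a Hadamard gate to the leading qubit, and CNOT gates from it to all others. This maps two basis states to $f_+$ and $f_-$, as required.

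\subsubsection{Implications for Gate Count}
The imaginary part of the equation for $z$ gives $|z|^{-1}-|z|\ge\eta/t_0$. Hence $|1-z^{2n+2}|\ge1-|z|^2\ge\min\{3/4,\eta/(2t_0)\}$. Also $\nu^2\ge2\eta/\|R^{-1}\|^2$. In units of $\eta$, all the quantities and inverses above are thus bounded by a polynomial in $N_*$. In the state preparation, intervals and sites of weight below $(\delta/n)^2$ may be given arbitrary angles, at a total error $O(\delta)$. Arithmetic with $O(\log N_*)$ bits therefore suffices.

The same precision suffices for $u$ and $u'$. Except with probability $O(\delta)$, rounding them moves no $u+ju'$ across an integer. Moreover, $S_0$ is H\"older continuous in $E$ with exponent $1/4$ and a polynomially bounded constant, because $\sigma$ and $g$ are and $\|A_0^{-1}\|\le1/\eta$.

We conclude that $U$, its inverse and their controlled versions can be implemented to error $\delta$ with two queries and $\polylog N_*$ gates.

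\section{Results and Discussion}\label{sec:results}
We first analyze the cost function, then the training-free solver, and finally the limits that apply to any algorithm.

\subsection{Cost Function Evaluation}
\begin{theorem}\label{thm:cert}
The cost $C(k,\theta)$ vanishes if and only if $k\psi(\theta)=K\xi_0$. For all $k$ and $\theta$,
\begin{equation}
|\tilde T-\hat T|\le2\sqrt C\,\bigl(k+2\sqrt{\eta\hat\tau}\bigr). \label{eq:cert}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $\delta v=k\psi(\theta)-K\xi_0$ and $\delta\zeta=\zeta-S\xi_0$. Subtracting \eqref{eq:trans} from \eqref{eq:res} gives
\begin{equation}
U(0\oplus\delta v)=\delta\zeta\oplus(\delta v+r). \label{eq:err}
\end{equation}
Since $U$ preserves norms, and by \eqref{eq:key} with $Z=I$,
\begin{equation}
\|\delta\zeta\|^2=-2\,\mathrm{Re}\langle\delta v,r\rangle-\|r\|^2\le2\bigl(k+\sqrt{\eta\hat\tau}\bigr)\|r\|. \label{eq:second}
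\end{equation}
Let $\chi=S^\dagger DS\xi_0$, so that $U(\chi\oplus K\chi)=DS\xi_0\oplus K\chi$. Taking the inner product with \eqref{eq:err} gives $\langle DS\xi_0,\delta\zeta\rangle=-\langle K\chi,r\rangle$. By \eqref{eq:key}, this has modulus at most $\sqrt{\eta\hat\tau}\|r\|$. Inserting both estimates into
\[
\tilde T-\hat T=2\,\mathrm{Re}\langle DS\xi_0,\delta\zeta\rangle+\langle\delta\zeta,D\delta\zeta\rangle
\]
proves \eqref{eq:cert}.

If $\delta v=0$, then $r=0$ by \eqref{eq:err}. Conversely, let $r=0$ and put $\varphi=\sqrt{2\eta}A_0^{-1}\delta v$. The device part of \eqref{eq:err} reads $\Phi(\delta v-i\sqrt{2\eta}\varphi)=\delta v$, which rearranges to $\sqrt{2\eta}\,\delta v=(V+i\eta)\varphi$. Hence $A\varphi=0$, so $\varphi=0$ and $\delta v=0$.
\end{IEEEproof}

By \eqref{eq:K}, the zero of the cost contains the source-injected columns of $G$ at all energies, up to a known diagonal factor. By \eqref{eq:prob}, with probability at least $15/16$ over the grid, every trial state satisfies
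\begin{equation}
|\tilde T-\bar T|\le\epsilon/2+2\sqrt C\,\bigl(k+2\sqrt{32\eta\tau}\bigr).
\end{equation}

The certificate is also inexpensive to measure. Let $\Xi\ge1$ bound both $k^2$ and $\eta\hat\tau$. The exact solution has $k^2\le\eta\hat\tau$, so we may restrict the search to $\Xi=O(1+\eta\tau)$. A cost below $C_*=\epsilon^2/(36\Xi)$ guarantees $|\tilde T-\hat T|\le\epsilon$, and $C_*$ corresponds to an outcome probability of at least $\epsilon^2/(288\Xi^2)$. By the Chernoff bound, $O(\Xi^2/\epsilon^2)$ shots distinguish $C\le C_*/2$ from $C>C_*$. When $C\le C_*$, the single-shot estimator of $\tilde T$ lies in $[0,2\Xi]$ and has mean at most $2$, so $O(\Xi/\epsilon^2)$ further shots suffice. Neither count grows with $N_r$ or $N_E$.

\subsection{Complexity of the Training-Free Solver}\label{sec:main}
Theorem~\ref{thm:cert} certifies a trained state, but does not guarantee that training finds one. The main result needs no trial state.

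\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$ and $\tau_{\max}\ge\tau$. With probability at least $2/3$, Algorithm~\ref{alg:main} returns $\bar T$ to additive error $\epsilon$. It makes $O(J)$ queries, where
\begin{equation}
J=O\!\left(\frac{1+\eta\tau_{\max}}{\epsilon}\right),
\end{equation}
and uses $J\polylog(N_r\varkappa J)$ other gates on $\polylog(N_r\varkappa J)$ qubits. Without any knowledge of $V$ beyond $\eta$, one can take
\begin{equation}
J=O\!\left(\frac1\epsilon\Bigl(1+\frac\eta\Delta\,L\sqrt{m^*E_K}\Bigr)\right). \label{eq:apriori}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Steps 3 and 4 below are the composition and catalyst-removal constructions of \cite{bjy}; see also \cite{jop}. We include them to keep the proof self-contained.

\emph{Step 1: an ideal circuit that calls $S$.} Let $D'=I/4+D/2$. Add one qubit, set $\xi'=\ket0\xi_0$, and define the projector
\[
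\Pi=\begin{pmatrix}D'&\sqrt{D'(I-D')}\\ \sqrt{D'(I-D')}&I-D'\end{pmatrix}.
\]
Then $p=\|\Pi S\xi'\|^2=1/4+\hat T/2$ lies in $[1/4,3/4]$. Let
\[
\mathcal G=\bigl(2\ket{\xi'}\bra{\xi'}-I\bigr)\,S^\dagger(I-2\Pi)\,S .
\]
Amplitude estimation prepares $Q^{-1/2}\sum_{y=0}^{Q-1}\ket y\mathcal G^y\xi'$, applies the inverse Fourier transform, and measures $y$. By \cite[Theorem 12]{bhmt}, with probability at least $8/\pi^2$,
\[
|\sin^2(\pi y/Q)-p|\le\pi/Q+\pi^2/Q^2 .
\]
For $Q\ge16/\epsilon$, the value $2\sin^2(\pi y/Q)-1/2$ is then within $\epsilon/2$ of $\hat T$.

We realize the controlled power in $2Q$ stages $s=0,\dots,2Q-1$. An even stage applies $S$, followed by $I-2\Pi$ if $\lfloor s/2\rfloor<y$. An odd stage applies $S^\dagger$, followed by $2\ket{\xi'}\bra{\xi'}-I$ if $\lfloor s/2\rfloor<y$. Let $\varphi_s$ be the state before stage $s$, and $\varphi_{2Q}$ the final state.

\emph{Step 2: every stage has a short catalyst.} Put $v_s=K\varphi_s$ for even $s$, and $v_s=KS^\dagger\varphi_s$ for odd $s$. By \eqref{eq:trans},
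\begin{equation}
U^{\pm1}(\varphi_s\oplus v_s)=S^{\pm1}\varphi_s\oplus v_s, \label{eq:stage}
\end{equation}
with the upper sign for even $s$.

Let $\xi''=S^\dagger\Pi S\xi'$. The plane spanned by $\xi'$ and $\xi''$ is invariant under $S^\dagger\Pi S$ and $\ket{\xi'}\bra{\xi'}$. Hence $v_s=Q^{-1/2}\sum_y\ket yK\chi_{s,y}$ for unit vectors $\chi_{s,y}$ in this plane. We can write $\xi''=\ket0Z\xi_0+\ket1Z'\xi_0$, where $Z$ and $Z'$ have the form required in \eqref{eq:key}, with $\|Z\|\le3/4$ and $\|Z'\|\le1/2$. Thus $\|K\xi'\|^2$ and $\|K\xi''\|^2$ are both at most $\eta\hat\tau$.

The Gram matrix of $\xi'$ and $\xi''$ has determinant $p(1-p)\ge3/16$ and trace $1+p\le7/4$. Its least eigenvalue is therefore at least $3/28$. A unit vector $c'\xi'+c''\xi''$ then has $(|c'|+|c''|)^2\le56/3$, and so
\begin{equation}
\|v_s\|^2\le19\,\eta\hat\tau .
\end{equation}

\emph{Step 3: one transducer for the whole circuit.} Add a clock register $\ket s$. Let $\mathcal U$ apply $U$ or $U^\dagger$ according to the parity of $s$. On the port component only, it then applies the conditional reflection of stage $s$ and increments $s$ modulo $2Q$. Call the port component with $s=0$ the \emph{public space}, and define the vector
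\[
v=\sum_{s=1}^{2Q-1}\ket s(\varphi_s\oplus0)+\sum_{s=0}^{2Q-1}\ket s(0\oplus v_s),
\]
which is orthogonal to it. By \eqref{eq:stage},
\begin{gather}
\mathcal U\bigl(\ket0\varphi_0+v\bigr)=\ket0\varphi_{2Q}+v,\nonumber\\
\|v\|^2\le2Q(1+19\,\eta\hat\tau). \label{eq:big}
\end{gather}

\emph{Step 4: removing the catalyst.} Add a counter modulo $J$ in uniform superposition. Each round applies $\mathcal U$ if the counter is $0$, and then increments the counter on the public space. Suppose first that the initial vector also contained $v/\sqrt J$ at counter value $0$. By \eqref{eq:big}, each round would convert one of the $J$ copies of $\varphi_0/\sqrt J$ into $\varphi_{2Q}/\sqrt J$ and leave $v/\sqrt J$ in place. After $J$ rounds, every copy would have been converted exactly once.

The algorithm omits this extra term. Since the rounds are unitary, its final state differs from the ideal one by at most $2\|v\|/\sqrt J$. If $\hat\tau\le32\tau_{\max}$, the choice of $J$ in Algorithm~\ref{alg:main} makes this at most $1/32$. The probability of any outcome set then changes by at most $1/32$.

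\emph{Step 5: accounting.} Apart from $U^{\pm1}$, a round needs only comparisons, increments, the evaluation of $w$, and the uniform superpositions that prepare $\xi_0$. By Section~\ref{sec:circuit}, a round can be implemented to error $\delta$ with $O(1)$ queries and $\polylog N_*$ gates. Taking $\delta$ to be a small multiple of $1/J$ limits the loss from finite precision to $1/32$. Together with \eqref{eq:prob}, the success probability is at least $8/\pi^2-4/32>2/3$. Finally, \eqref{eq:apriori} follows from \eqref{eq:weyl}.
\end{IEEEproof}

Taking the median of $O(\log(1/\delta))$ runs reduces the failure probability to $\delta$. When the window is comparable to the range of the potential, \eqref{eq:apriori} is proportional to the number of de Broglie wavelengths along the channel, divided by $\epsilon$. Refining the grid or widening the device changes only the polylogarithmic factor in the gate count.

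\subsection{Optimality and Quantum Advantage}
The dependence on $\eta\tau$ and $\epsilon$ cannot be improved, even in one dimension.

\begin{theorem}\label{thm:lower}
There are constants $\epsilon_0,c_1,c_2>0$ with the following property. For all $\eta\ge4$ and $0<\epsilon\le\epsilon_0$, there is a family of one-dimensional devices, differing only in $V$, with $|V|\le\eta$ and $c_1\le\tau\le c_2$, on which estimating $\bar T$ to error $\epsilon$ with probability $2/3$ requires $\Omega(\eta\tau/\epsilon)$ quantum queries and $\Omega((\eta\tau/\epsilon)^2)$ classical queries.
\end{theorem}

Fixing $\tau$ to be of order one is only a choice of energy unit, since rescaling all energies preserves $\eta\tau$ and $\bar T$.

\begin{IEEEproof}
Take $2m^*=1$, $a=1/n$, contacts at zero potential, the window $[1,2]$ and $w=1$. Let $\lambda=\eta-3$. For a string $s\in\{\pm1\}^P$, with $P$ dividing $n$, set
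\[
V(x)=3+\lambda\,s_{x\bmod P}.
\]
We use only strings for which the mean $\bar V$ of this potential lies in $[3,4]$.

On a fine grid, this device behaves as a rectangular barrier of height $\bar V$. In the variables $(\psi_x,(\psi_x-\psi_{x-1})/a)$, the transfer matrix of site $x$ is
\[
I+a\,\mathcal B(V(x))+O(a^2\eta),\qquad
\mathcal B(V)=\begin{pmatrix}0&1\\V-E&0\end{pmatrix}.
\]
Suppose that $Pa\eta^2\le1$. The product over one period is $e^{Pa\mathcal B(\bar V)}+O(P^2a^2\eta^2)$. Since $\|\mathcal B(\bar V)\|=O(1)$, the product over the first $x$ sites is $e^{xa\mathcal B(\bar V)}+O(Pa\eta^2)$, uniformly in $x$, $s$ and $E$.

A scattering state is found by propagating the transmitted wave backward and dividing by the incident amplitude, whose modulus is at least one by current conservation. As $n\to\infty$, the scattering states therefore converge uniformly to those of the continuum barrier of unit width. In particular, $\bar T$ converges to
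\[
\bar T_\infty(\bar V)=\int_1^2\left[1+\frac{\bar V^2\sinh^2\sqrt{\bar V-E}}{4E(\bar V-E)}\right]^{-1}dE .
\]
The function $\sinh^2(\sqrt y)/y$ is increasing for $y>0$, so the integrand has a strictly negative derivative in $\bar V$. By compactness, $\bar T_\infty'\le-c_0$ on $[3,4]$ for some $c_0>0$.

If $\psi$ has unit incident amplitude, the corresponding column of $GW$ has squared norm $\sum_x|\psi_x|^2/\gamma$. This converges to $\int_0^1|\psi|^2dx/(2\sqrt E)$. Hence $\tau$ converges to a positive continuous function of $\bar V$, and lies between two constants $c_1$ and $c_2$ for large $n$.

Let $\epsilon_0=c_0/32$. Choose $\beta$ to be a power of $1/2$ with $4\epsilon\le c_0\lambda\beta<8\epsilon$, and set $P=4/\beta^2\ge64$. Consider the strings with exactly $P/2$ or exactly $P/2+\sqrt P$ positive entries. They have $\bar V=3$ and $\bar V=3+\lambda\beta\le4$, respectively. For large $n$, the values of $\bar T$ in the two cases are separated by at least $3\epsilon$. An estimate to error $\epsilon$ thus decides between the cases, and a query to $V$ can be simulated with $O(1)$ queries to $s$.

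Nayak and Wu \cite{nayakwu} proved that distinguishing Hamming weights $l$ and $l'$ of a $P$-bit string takes $\Omega(\sqrt{l(P-l)}/|l-l'|)$ quantum queries, where $l$ is the weight farther from $P/2$. Here this is $\Omega(\sqrt P)=\Omega(\eta/\epsilon)$.

For the classical bound, draw $s$ uniformly from either class. During the first $P/8$ distinct queries, the conditional probability of a positive answer lies in $[1/4,3/4]$ and differs between the classes by at most $2/\sqrt P$. Each query therefore adds $O(1/P)$ to the relative entropy between the two transcripts. By Pinsker's inequality, $\Omega(P)=\Omega(\eta^2/\epsilon^2)$ queries are necessary.
\end{IEEEproof}

\subsection{Comparison and Scope}
Table~\ref{tab:compare} compares the available guarantees as the grid of a fixed device is refined. In this limit $\kappa(A)=\Omega(a^{-2})$, because $\|A\|=\Omega(t_0)$ while a smooth vector $\varphi$ supported away from the boundary has $\|A\varphi\|=O(\|\varphi\|)$. The linear solvers in the table return a state, so extracting the current from them is an additional cost. Our bounds include this extraction and the integration over energy.

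\begin{table}[htbp]
\centering
\caption{Guarantees for a fixed device as the spacing $a$ decreases.}
\label{tab:compare}
\footnotesize
\begin{tabular}{@{}p{2.3cm}p{5.9cm}@{}}
\hline
\textbf{Method} & \textbf{Cost guarantee}\\
\hline
VQLS \cite{yangguo} & Logarithmic qubit count; no running-time bound; cost coefficients $\propto a^{-4}$\\
HHL and successors \cite{dragons,costa} & Bound at least linear in $\kappa=\Omega(a^{-2})$\\
Beyond-$\kappa$ \cite{dls} & Eq.~\eqref{eq:dls}, with $\|A\|\propto a^{-2}$\\
Fast inversion \cite{tong} & Free of $\|H_0\|$; depends on the least singular value of the preconditioned matrix\\
\hline
\textbf{Theorem~\ref{thm:cert}} & $O((1+\eta\tau)^2/\epsilon^2)$ shots to certify a trained state\\
\textbf{Theorem~\ref{thm:main}} & $O((1+\eta\tau)/\epsilon)$ queries in total; optimal for large $\eta\tau$\\
\hline
\end{tabular}
\end{table}

Our input assumption is weaker than that of \cite{yangguo}. A sum of $\polylog N_r$ Pauli $I/Z$ strings can be evaluated with polylogarithmically many gates, and so can a piecewise polynomial profile with a few abrupt heterojunctions. In these cases the total gate count is polylogarithmic in $N_r$. A potential given as an unstructured table on the transport grid is also allowed, but a query then costs on the order of $N_r$ gates.

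The results have several limits. They concern ballistic, single-band transport in a given potential, and do not cover phonon scattering or self-consistency with the Poisson equation. The error is additive, so a small off-state current requires a correspondingly small $\epsilon$. The guarantees apply to the current and to binned transmission, and not to the charge density. The circuit uses coherent arithmetic and is intended for error-corrected hardware, and its constants have not been optimized. Lastly, a classical solver can use a coarse grid when the potential is smooth. Polylogarithmic dependence on $N_r$ is therefore not an exponential speedup, and the separation we prove is quadratic.

\section{Conclusion}\label{sec:conclusion}
Earlier quantum treatments of the NEGF equations compressed the space-energy grid into logarithmically many qubits. This work extends the favorable scaling from the size of the register to the cost of the whole computation of the ballistic current. Replacing the potential by mirror-terminated probes turns the open-boundary problem into a fixed point of a small unitary circuit, and the mean dwell time takes the place of the condition number.

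The resulting solver needs $O((1+\eta\tau)/\epsilon)$ evaluations of the potential. This is optimal for large $\eta\tau$, and quadratically below what any classical algorithm needs in the worst case. The same circuit gives variational solvers a certificate whose measurement cost does not depend on the grid. Extending these guarantees to the charge density and to inelastic scattering is the next step toward self-consistent device simulation.

\end{document}
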